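\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Kawasaki's duality theorem on conjugation-invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bavard's duality theorem relates stable commutator length to quasimorphisms.
Kawasaki obtained an analogue for all conjugation-invariant pseudo-norms on groups with a displacement property, by constructing a normed vector space out of words with real exponents.
We give a short proof of his theorem which needs no such space.
It rests on the observation that the supremum of the norm over a product of conjugacy classes defines a subadditive function on a free abelian group.
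The proof also lowers the constant in the theorem from $8$ to $4$.
\end{abstract}

\maketitle

\section{Definitions and Results}
\subsection{Definitions}
The following notion is due to Burago, Ivanov and Polterovich.

\begin{defi}[\cite{BIP}]
A \textit{conjugation-invariant pseudo-norm} on a group $G$ is a function $\nu\colon G\to\mathbb{R}_{\geq0}$ such that, for all $x,y\in G$,
\[\nu(1)=0,\qquad \nu(x^{-1})=\nu(x)=\nu(yxy^{-1}),\qquad \nu(xy)\leq\nu(x)+\nu(y).\]
Its \textit{stabilization} is $s\nu(x)=\lim_{n\to\infty}\nu(x^n)/n=\inf_{n\geq1}\nu(x^n)/n$.
\end{defi}

The basic example is the commutator length $cl$ of a perfect group.
Bavard's duality theorem has the following consequence.

\begin{thm}[\cite{Bav}]\label{bavard}
An element $g$ of a perfect group has $scl(g)>0$ exactly when some homogeneous quasimorphism is positive at $g$.
\end{thm}

For other pseudo-norms, Kawasaki \cite{Ka} replaced quasimorphisms by subset-controlled quasimorphisms, which originate in the work of Entov and Polterovich \cite{EP}.
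We recall his setting.

\begin{defi}
Let $H$ be a subgroup of $G$.
We say that $G$ is \textit{c-generated} by $H$ if the conjugates of $H$ generate $G$.
In that case the \textit{fragmentation norm} $\nu_H(x)$ is the least $k$ such that $x$ is a product of $k$ conjugates of elements of $H$.
An \textit{$H$-quasimorphism} is a function $\phi\colon G\to\mathbb{R}$ admitting a constant $C\geq0$ with
\[|\phi(xy)-\phi(x)-\phi(y)|\leq C\min\{\nu_H(x),\nu_H(y)\}\qquad(x,y\in G).\]
The least such $C$ is the \textit{defect} $D_H(\phi)$.
We call $\phi$ \textit{homogeneous} if $\phi(x^m)=m\phi(x)$ for all $x\in G$ and $m\in\mathbb{Z}$.
\end{defi}

In \cite{Ka} this inequality is written as a strict one.
Wherever the minimum is non-zero, any $C>D_H(\phi)$ makes it strict.

\begin{defi}[\cite{Ka}]
For a subset $K$ of $G$, let $\mathrm{D}^f_H(K)$ consist of those $h_0\in G$ with the following property: for every finite union $L$ of conjugates of $H$, there is a conjugate $t$ of $h_0$ such that $tKt^{-1}$ commutes elementwise with $L$.
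The \textit{far away displacement energy} of $K$ is
\[E_{H,\nu}(K)=\inf\{\nu(h_0)\,;\,h_0\in\mathrm{D}^f_H(K)\}.\]
The pair $(G,H)$ has the \textit{property $\mathsf{FM}$} if $G$ is c-generated by $H$ and $\mathrm{D}^f_H(K)\neq\emptyset$ for every finite union $K$ of conjugates of $H$.
We write $\mathsf{FM}(G)$ for the set of all such $H$, and say that $G$ has the property $\mathsf{FM}$ if this set is non-empty.
\end{defi}

Examples include the infinite braid group $B_\infty$ and the group of compactly supported Hamiltonian diffeomorphisms of $\mathbb{R}^{2n}$ \cite{Ka}.

\subsection{Results}
We prove Kawasaki's theorem in the following form.

\begin{thm}\label{main}
Suppose that $G$ has the property $\mathsf{FM}$, and let $\nu$ be a conjugation-invariant pseudo-norm on $G$.

(1) For every $g\in G$ there is a function $\phi\colon G\to\mathbb{R}$ with $\phi(g)=s\nu(g)$ which, for all $H\in\mathsf{FM}(G)$ simultaneously, is a homogeneous $H$-quasimorphism with $D_H(\phi)\leq4E_{H,\nu}(H)$.
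In particular, $\phi(g)>0$ if $s\nu(g)>0$.

(2) For every $g\in[G,G]$ and every $H\in\mathsf{FM}(G)$,
\[s\nu(g)\leq4\sup_\phi\frac{\phi(g)\cdot E_{H,\nu}(H)}{D_H(\phi)},\]
where $\phi$ ranges over the homogeneous $H$-quasimorphisms on $G$.
\end{thm}

If $D_H(\phi)=0$ in (2), then $\phi$ is a homomorphism, so $\phi(g)=0$, and we read the quotient as $0$.
The main theorem of \cite{Ka} asserts the positivity in (1), and (2) with $8$ in place of $4$.

Kawasaki's proof follows an idea of Calegari and Zhuang \cite{CZ}.
He measures a formal word $x_1^{s_1}\cdots x_k^{s_k}$ with real exponents by
$\lim_n\nu(x_1^{\lfloor s_1n\rfloor}\cdots x_k^{\lfloor s_kn\rfloor})/n$, identifies words at distance zero, and applies the Hahn--Banach theorem to the quotient.
Most of the work \cite[Section 3]{Ka} goes into showing that the limit exists, that the operations descend to the quotient, and that the quotient is a normed vector space.
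This requires commutator identities from graphical calculus, as well as control of rounding errors.
Kawasaki and Kimura \cite{KK} reuse the construction, and K\k{e}dra and Libman \cite{KL} develop a general theory of cones of this kind.

Our proof omits all of these steps.
We work in the free abelian group on the set $G$ and multiply conjugacy classes instead of elements.
Conjugacy classes commute in every group, so the subadditivity needed for the Hahn--Banach theorem holds exactly, with no limit, no quotient and no hypothesis on $G$.
The property $\mathsf{FM}$ is used only afterwards, to bound the diameters of conjugacy classes.

\begin{rem}
Several ingredients are borrowed.
As in \cite{Bav,CZ,Ka}, the function $\phi$ comes from the Hahn--Banach theorem.
As in \cite{Ka}, its defect is estimated by comparing $(xy)^n$ with $x^ny^n$.
Lemma \ref{displacement} is the displacement argument of Eliashberg and Polterovich \cite{ElP} (see also \cite{BIP}) in the form of \cite[Lemma 2.6]{Ka}; we reprove it.
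Products of conjugacy classes also occur in Calegari's commutator length of chains \cite[Section 2.6]{C}, which is an infimum over such a product.
The step that we have not found in the literature is to take the supremum instead, and the resulting Proposition \ref{existence}.
\end{rem}

\begin{rem}
For a conjugation-invariant word norm $\nu$, K\k{e}dra \cite{Ke} detects the elements with $s\nu(g)>0$ by functions whose failure of additivity is bounded by a multiple of $\min\{\nu(x),\nu(y)\}$.
This does not yield Theorem \ref{main}.
It gives no bound in terms of $E_{H,\nu}(H)$, and in Theorem \ref{main} the pseudo-norm may be unbounded on $H$.
\end{rem}

Section \ref{proof} contains the proof of Theorem \ref{main}.
Its only external input is the Hahn--Banach theorem for abelian groups, whose standard proof is recalled in Section \ref{extension}.

\section{Proof of main theorem}\label{proof}
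Let $\nu$ be a conjugation-invariant pseudo-norm on an arbitrary group $G$.
The pseudo-metric $d(x,y)=\nu(xy^{-1})$ is invariant under left and right translations.
Changing one factor at a time therefore gives
\begin{equation}\label{product}
d(x_1\cdots x_k,\,y_1\cdots y_k)\leq\sum_{i=1}^kd(x_i,y_i).
\end{equation}
Let $\mathcal{C}(x)$ be the conjugacy class of $x$, and let
\[\delta(x)=\sup_{u\in G}d(x,uxu^{-1})\leq2\nu(x)\]
be its diameter.
The function $\delta$ is conjugation-invariant, and $\delta(xy)\leq\delta(x)+\delta(y)$ by \eqref{product}.

We use the Hahn--Banach theorem in the following form, due to Aumann (see \cite{I}).

\begin{thm}\label{HB}
Let $A$ be an abelian group, and let $p\colon A\to\mathbb{R}$ satisfy $p(0)=0$ and $p(a+b)\leq p(a)+p(b)$.
Every real-valued homomorphism $\Phi$ on a subgroup of $A$ with $\Phi\leq p$ extends to a homomorphism $\Phi\colon A\to\mathbb{R}$ with $\Phi\leq p$.
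\end{thm}

\begin{prop}\label{existence}
For every $g\in G$ there is a function $\phi\colon G\to\mathbb{R}$ such that $\phi(g)=s\nu(g)$ and
\begin{equation}\label{key}
\Bigl|\sum_{i=1}^km_i\phi(x_i)\Bigr|\leq\nu(x_1^{m_1}\cdots x_k^{m_k})+\sum_{i=1}^k\delta(x_i^{m_i})
\end{equation}
for all $x_1,\ldots,x_k\in G$ and $m_1,\ldots,m_k\in\mathbb{Z}$.
\end{prop}

\begin{proof}
Let $A$ be the free abelian group with basis $\{e_x\}_{x\in G}$.
For $a=\sum_xa_xe_x\in A$, put
\[S(a)=\prod_{x\in G}\mathcal{C}(x^{a_x})\subset G,\qquad p(a)=\sup_{z\in S(a)}\nu(z)\leq\sum_{x\in G}|a_x|\,\nu(x).\]
All but finitely many factors of $S(a)$ equal $\{1\}$.
Their order is irrelevant, because $XY=YX$ for conjugation-invariant subsets $X,Y$ of $G$.
Since $\mathcal{C}(x^{m+n})\subset\mathcal{C}(x^m)\,\mathcal{C}(x^n)$ and $\mathcal{C}(x^{-m})=\mathcal{C}(x^m)^{-1}$, we have
\begin{equation}\label{inclusion}
S(a+b)\subset S(a)S(b),\qquad S(-a)=S(a)^{-1}.
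\end{equation}
Hence $p$ is subadditive and even, and $p(0)=0$.

For every integer $n$ we have $n\cdot s\nu(g)\leq\nu(g^n)=p(ne_g)$.
So Theorem \ref{HB}, applied to the subgroup $\mathbb{Z}e_g$, gives a homomorphism $\Phi\colon A\to\mathbb{R}$ with $\Phi(e_g)=s\nu(g)$ and $|\Phi|\leq p$.
Define $\phi(x)=\Phi(e_x)$.

For $a=\sum_im_ie_{x_i}$, the left-hand side of \eqref{key} is $|\Phi(a)|\leq p(a)$.
By \eqref{inclusion}, $S(a)\subset\mathcal{C}(x_1^{m_1})\cdots\mathcal{C}(x_k^{m_k})$, whether or not the $x_i$ are distinct.
By \eqref{product}, every element of this product lies within $\sum_i\delta(x_i^{m_i})$ of $x_1^{m_1}\cdots x_k^{m_k}$.
Thus $p(a)$ is at most the right-hand side of \eqref{key}.
\end{proof}

\begin{prop}\label{defect}
Suppose that $\delta$ is bounded on each cyclic subgroup of $G$.
Then any function $\phi$ satisfying \eqref{key} is homogeneous, and
\[|\phi(xy)-\phi(x)-\phi(y)|\leq\min\{\delta(x),\delta(y)\}\qquad(x,y\in G).\]
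\end{prop}

\begin{proof}
Replace each $m_i$ by $nm_i$ in \eqref{key}, divide by $n$ and let $n\to\infty$.
The terms involving $\delta$ disappear, leaving
\begin{equation}\label{stable}
\Bigl|\sum_{i=1}^km_i\phi(x_i)\Bigr|\leq\liminf_{n\to\infty}\frac1n\,\nu(x_1^{nm_1}\cdots x_k^{nm_k}).
\end{equation}
As $(x^m)^nx^{-nm}=1$, this gives $\phi(x^m)=m\phi(x)$ for all $m\in\mathbb{Z}$.
Next, with $u_j=y^jxy^{-j}$ and $v_j=x^{-j}yx^j$,
\[(xy)^n=u_0u_1\cdots u_{n-1}\,y^n=x^n\,v_{n-1}\cdots v_1v_0.\]
Comparing each of these expressions with $x^ny^n$ by \eqref{product}, we get
\[\nu\bigl(x^ny^n(xy)^{-n}\bigr)\leq n\min\{\delta(x),\delta(y)\}.\]
The required inequality now follows from \eqref{stable}.
\end{proof}

It remains to bound $\delta$.

\begin{lem}\label{displacement}
Suppose that $G$ is c-generated by $H$, and let $K\subset G$ satisfy $\mathrm{D}^f_H(K)\neq\emptyset$.
Then $\delta\leq4E_{H,\nu}(K)$ on the subgroup $\langle K\rangle$.
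\end{lem}

\begin{proof}
Take $x\in\langle K\rangle$, $u\in G$ and $h_0\in\mathrm{D}^f_H(K)$.
The element $u$ lies in a subgroup generated by finitely many conjugates of $H$.
So there is a conjugate $t$ of $h_0$ such that $x'=txt^{-1}$ commutes with $u$.
We have $d(x,x')=\nu(xtx^{-1}\cdot t^{-1})\leq2\nu(h_0)$, and hence
\[d(x,uxu^{-1})\leq d(x,x')+d(ux'u^{-1},uxu^{-1})=2d(x,x')\leq4\nu(h_0).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Take $\phi$ from Proposition \ref{existence}; its construction involves no subgroup $H$.
Now let $H\in\mathsf{FM}(G)$.
Each cyclic subgroup of $G$ lies in $\langle K\rangle$ for some finite union $K$ of conjugates of $H$, so $\delta$ is bounded on it by Lemma \ref{displacement}.
The same lemma gives $\delta\leq4E_{H,\nu}(H)<\infty$ on $H$.
Since $\delta$ is subadditive and conjugation-invariant, it follows that
\[\delta(x)\leq4E_{H,\nu}(H)\cdot\nu_H(x)\qquad(x\in G).\]
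By Proposition \ref{defect}, $\phi$ is a homogeneous $H$-quasimorphism with $D_H(\phi)\leq4E_{H,\nu}(H)$.

(2) The supremum is non-negative, so we may assume $s\nu(g)>0$.
The function $\phi$ of (1) is then non-zero at $g\in[G,G]$, so it is not a homomorphism.
Therefore $0<D_H(\phi)\leq4E_{H,\nu}(H)$, and
\[s\nu(g)=\phi(g)\leq4\,\frac{\phi(g)\cdot E_{H,\nu}(H)}{D_H(\phi)}.\qedhere\]
\end{proof}

\begin{rem}
If $G$ is perfect and $\nu=cl$, then $\delta\leq1$.
Propositions \ref{existence} and \ref{defect} then give an ordinary homogeneous quasimorphism with $\phi(g)=scl(g)$.
So the same argument proves the existence part of Theorem \ref{bavard}.
\end{rem}

\section{Proof of the Hahn--Banach theorem for abelian groups}\label{extension}
The usual argument for vector spaces applies, and we include it for completeness.

\begin{proof}[Proof of Theorem \ref{HB}]
By Zorn's lemma, it is enough to extend $\Phi$ from a subgroup $B$ to $B+\mathbb{Z}a$, where $a\in A$.
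For $b,b'\in B$ and integers $m,n\geq1$,
\[m\Phi(b)+n\Phi(b')\leq p(mb+nb')\leq m\,p(b+na)+n\,p(b'-ma).\]
Hence there is a real number $r$ with
\[\sup_{b'\in B,\ m\geq1}\frac{\Phi(b')-p(b'-ma)}{m}\leq r\leq\inf_{b\in B,\ n\geq1}\frac{p(b+na)-\Phi(b)}{n}.\]
It satisfies $\Phi(b)+nr\leq p(b+na)$ for all $b\in B$ and $n\in\mathbb{Z}$.
If $b+na=0$, this inequality for $(b,n)$ and for $(-b,-n)$ shows that $\Phi(b)+nr=0$.
Thus $b+na\mapsto\Phi(b)+nr$ is a well-defined homomorphism which extends $\Phi$ and is at most $p$.
\end{proof}

\end{document}
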